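\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\ul}{u_{\mathrm{lin}}}
\allowdisplaybreaks

\title[A short proof of blowup]{A short proof of blowup for general 2-D\\
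quasilinear wave equations with small initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ding, Witt, and Yin determined the lifespan and the blowup mechanism of small
data solutions of the 2-D wave equation $\sum g_{ij}(u,\na u)\p_{ij}u=0$ when
the null condition fails. We prove their theorem by a direct energy argument,
without Nash--Moser iteration and without the Lorentzian geometry of the
characteristic surfaces. In characteristic coordinates the equation becomes a
symmetric first-order system whose energy of order $k$ grows at a rate
independent of $k$. Interpolation turns this into uniform bounds. The lifespan
and the blowup rate are obtained without any nondegeneracy condition on the data.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper gives a new proof of the blowup theorem of Ding, Witt, and Yin
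\cite{DWY} for the Cauchy problem
\begin{equation}\label{1-1}
\left\{\enspace
\begin{aligned}
&P(u)\equiv\sum_{i,j=0}^2g_{ij}(u,\na u)\p_{ij}u=0,\\
&u(0,x)=\ve\vp_0(x),\quad \p_tu(0,x)=\ve\vp_1(x).
\end{aligned}
\right.
\end{equation}
Here $x\in\R^2$, $\p_0=\p_t$, $\na=(\p_0,\p_1,\p_2)$, and $\vp_0,\vp_1$ are smooth
with compact support in $\{|x|<M\}$. The coefficients are smooth, with
\[
g_{ij}(u,\na u)=c_{ij}+d_{ij}u+\sum_{k=0}^2e_{ij}^k\p_ku+O(|u|^2+|\na u|^2),
\]
where $\sum c_{ij}\p_{ij}=\square=\p_t^2-\Delta$ and $(d_{ij})$ is a nonzero
symmetric matrix with $d_{00}=0$. Write $x=r\om$, $\om=(\cos\theta,\sin\theta)$, and put
\begin{gather*}
\hat\om=(-1,\cos\theta,\sin\theta),\qquad n=(1,0,0),\qquad
\tilde\om=(0,-\sin\theta,\cos\theta),\\
d(\theta)=\sum d_{ij}\hat\om_i\hat\om_j,\qquad
e(\theta)=\sum e_{ij}^k\hat\om_i\hat\om_j\hat\om_k.
\end{gather*}
We assume that the null condition fails, that is, $e\not\equiv0$.

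With $\mathcal R$ the Radon transform, the radiation field of the data is
\[
F_0(\si,\theta)=\frac1{2\pi\sqrt2}\int_\si^\infty
\frac{\mathcal R(s,\om;\vp_1)-\p_s\mathcal R(s,\om;\vp_0)}{\sqrt{s-\si}}\,ds .
\]
Let $F_1=d\,\p_\si F_0$, $F_2=e\,\p_\si^2F_0$, and
\[
G_0=\frac1{F_1}\ln\Bigl(1+\frac{F_1}{F_2}\Bigr),\qquad \tau_0=\inf_BG_0,
\]
where $B=\{F_1\ne0,\ F_2>0,\ F_1+F_2>0\}$ is the set on which $G_0$ is defined and
positive. The function $G_0$ extends smoothly to $\tilde B=\{F_2>0,\ F_1+F_2>0\}$,
with the value $1/F_2$ where $F_1=0$. The nondegeneracy condition is:
\begin{equation}\tag{ND}
\begin{gathered}
\text{$G_0=\tau_0$ at exactly one point $(\si_0,\theta_0)$ of $\tilde B$,}\\
\text{and the Hessian of $G_0$ at this point is positive definite.}
\end{gathered}
\end{equation}

\begin{theorem}[Main Theorem]\label{thm1}
Let $(\vp_0,\vp_1)\not\equiv0$. For small $\ve>0$, problem \eqref{1-1} has a unique
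$C^\infty$ solution on a maximal interval $[0,T_\ve)$, and
\[
\lim_{\ve\to0}\ve\sqrt{T_\ve}=\tau_0\in(0,\infty).
\]
There is a constant $C>1$, independent of $\ve$, such that the following hold.

\textup{(i)} \ $|u|+|\na u|\le C\ve$ on $[0,T_\ve)\times\R^2$.

\textup{(ii)} \ For $0\le t<T_\ve$,
\begin{equation}\label{1-2}
\frac1{C(T_\ve-t)}\le\sqrt{\frac{1+t}{T_\ve}}\;\|\na^2u(t,\cdot)\|_{L^\infty}
\le\frac C{T_\ve-t}.
\end{equation}

\textup{(iii)} \ If \textup{(ND)} holds, then $u\in C^1([0,T_\ve]\times\R^2)$, and there is
a point $M_\ve=(T_\ve,x_\ve)$ such that
$u\in C^2\bigl(([0,T_\ve]\times\R^2)\setminus\{M_\ve\}\bigr)$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{DWY}, where (ND) is assumed throughout. Two points of
the formulation there need comment.

First, \eqref{1-2} is stated in \cite{DWY} without the square root. The lower bound
in that form follows from \eqref{1-2} for all $t$. So does the upper bound for
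$t\ge cT_\ve$ with any fixed $c>0$, which is the range in Alinhac's theorem
\cite{A2}. On all of $[0,T_\ve)$ that upper bound holds only with a constant
depending on $\ve$, because $\na^2u(0,\cdot)$ has size $\ve$ and $1/T_\ve$ has size
$\ve^2$. Estimate \eqref{1-2} is the sharp uniform version.

Second, the wording of (ND) in \cite{DWY} mentions only $B$. The absence of further
minimum points in $\tilde B\setminus B$ is implicit in Remark~2.1 of that paper and is
used in its Section~3.3, so we have made it explicit. Only (iii) depends on this
reading.
\end{remark}

\begin{remark}
For coefficients independent of $u$, the lower bound on $T_\ve$ is due to
H\"ormander \cite{H} and the blowup theorem to Alinhac \cite{A2,A3}. Alinhac solves a
free boundary problem for a ``blowup system'' by Nash--Moser iteration, and \cite{DWY}
follows this route. A second route is Christodoulou's \cite{C}, developed in
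\cite{CM,S1,SHLW}. It needs no condition like (ND), and it rests on null frames,
modified top-order quantities, and a descent through a hierarchy of energies. Recently
Klainerman, Wang, Yang, and Yu \cite{KWYY} used the estimates of \cite{CM} to obtain
the sharp lifespan for all small, compactly supported, irrotational data for the 3-D
Euler equations. See \cite{DXY} for short pulse data.
\end{remark}

Theorem~\ref{thm1} will follow from a regularity statement in characteristic
coordinates $(s,\theta,\tau)$, where $\tau=\ve\sqrt t$. With $F_0,F_1,F_2$ evaluated at
$(s,\theta)$, let
\begin{equation}\label{1-3}
\begin{gathered}
\bar\mu=\exp(-F_1\tau)\Bigl(1-F_2\int_0^\tau\exp(F_1\tau')\,d\tau'\Bigr),\qquad
\bar a=\p_sF_0,\\
\bar\phi=M-\int_s^M\bar\mu\,ds',\qquad \bar w=-\int_s^M\bar a\bar\mu\,ds',\qquad
\bar W=(\bar\phi,\bar w,\bar a,0,0).
\end{gathered}
\end{equation}
Put $\tau_\ve=\ve\sqrt{T_\ve}$ and $\Om_\tau=[-R,M]\times\mathbb S^1\times[\tau_1,\tau]$.

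\begin{theorem}[Geometric Regularity Theorem]\label{thm2}
Let $(\vp_0,\vp_1)\not\equiv0$. There is $\tau_1>0$ such that the following holds for
each large $R$, as $\ve\to0$. One has $2\tau_1<\tau_\ve\le\tau_0+o(1)$, and there is a
function $W=(\phi,w,a,b_1,b_2)\in C^7(\Om_{\tau_\ve})$ with $\phi|_{s=M}=M$,
\[
\|W-\bar W\|_{C^7(\Om_{\tau_\ve})}\to0,\qquad
\mu\equiv\p_s\phi\ge c_R(\tau_\ve-\tau),\quad c_R>0,
\]
such that, for $\tau<\tau_\ve$, at the point $t=\tau^2/\ve^2$,
$x=(t+\phi(s,\theta,\tau))\om$,
\begin{equation}\label{1-4}
u=\frac{\ve^2}\tau\,w,\qquad
\na u=\frac{\ve^2}\tau\,(a\hat\om+b_1n+b_2\tilde\om).
\end{equation}
\end{theorem}

We now describe the proof. Characteristic coordinates cause two known difficulties:
the differentiated equations contain one derivative of $\phi$ too many, and the
energy degenerates where $\mu$ vanishes. We write \eqref{1-1} as a symmetric
first-order system and form the good unknown for $\na u$ rather than for $u$. Then
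$\phi$ needs only the regularity of $\na u$, and no derivative is lost. The degeneracy
costs a factor $(\tau_\ve-\tau)^{-\nu}$ in the energy of order $k$. The main point is
that $\nu$ does not depend on $k$, since every commutator carries a factor $\mu$ or
$\ve$, or is of lower order. For large $k$, interpolation bounds the $C^9$ norm of $W$
by $C(\tau_\ve-\tau)^{-1/2}$, and one integration in $\tau$ bounds the $C^8$ norm. All
of this is an a priori estimate for the given solution. There is no free boundary, no
linearized problem to solve, and only one energy.

Several ingredients are borrowed. The coordinates and the good unknown are Alinhac's
\cite{A1,A2,A3}. Energies weighted by $\mu$, which may blow up at high order because
$\mu$ decreases linearly to zero, are Christodoulou's \cite{C}. Energy estimates for
first-order systems in coordinates adapted to a shock appear in \cite{S2,SV}. The
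combination of a rate independent of the order with interpolation is used for big bang
singularities in \cite{FRS}. Section~2 is the vector field method of Klainerman
\cite{K}, with Lindblad's treatment \cite{L} of the terms $u\,\p_{ij}u$. What we add is
the way these fit together in Sections 3.3 and 3.4.

Section~2 treats small $\tau$. Theorem~\ref{thm2} is proved in Section~3, and
Theorem~\ref{thm1} in Section~4.

\smallskip
\textit{Notation}\/: \ $Z$ is any of the fields $\p_0$, $\p_1$, $\p_2$, $t\p_t+r\p_r$,
$x_i\p_t+t\p_i$, $x_1\p_2-x_2\p_1$. We write $\si=r-t$ and $\kappa=M+1-\si$. Positive
constants $c$, $C$ never depend on $\ve$.

\section{The profile and a lower bound on the lifespan}

We may assume $g_{ij}=g_{ji}$. As $u$ and $\na u$ will turn out to be $O(\ve)$, we may
also modify $g_{ij}$ away from the origin so that $g_{ij}-c_{ij}$ is small everywhere.
Besides the usual energy inequality and the method of characteristics, we use only the
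following classical facts.

\smallskip
(A) \cite[Section 6.4]{H} Problem \eqref{1-1} has a unique smooth solution on a maximal
interval $[0,T_\ve)$, and it vanishes near $\{\si\ge M\}$. If $T_\ve<\infty$, then
$|u|+|\na u|+|\na^2u|$ is unbounded.

(B) \cite[Section 6.2]{H} $F_0$ is smooth, vanishes for $\si\ge M$, is not identically
zero, and $|\p_\si^j\p_\theta^lF_0|\le C_{jl}(1+|\si|)^{-1/2-j}$. If $\square\ul=0$ with
data $(\vp_0,\vp_1)$, then $\sqrt t\,(\p_r^j\ul)(t,(t+\si)\om)\to\p_\si^jF_0$ locally
uniformly as $t\to\infty$.

(C) \cite{K}, \cite[Chapter 6]{H} For smooth $f$ with compact support in $x$,
\begin{gather*}
(1+|\si|)|\na f|\le C\sum_{|\al|=1}|Z^\al f|,\\
(1+t)^{1/2}(1+|\si|)^{1/2}|f|\le C\sum_{|\al|\le2}\|Z^\al f(t,\cdot)\|_{L^2}.
\end{gather*}

(D) \cite{N} On a fixed three-dimensional box, Sobolev's embedding holds, and
$\|f\|_{H^j}\le C\|f\|_{L^2}^{1-j/k}\|f\|_{H^k}^{j/k}$ for $j\le k$. A product of
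derivatives of $f$ of total order at most $k$ has $L^2$ norm at most $C\|f\|_{H^k}$,
where $C$ depends on $\|f\|_{L^\infty}$, $k$, and the number of factors.

\smallskip
In the variables $(\si,\theta,\tau)$ one has
\begin{equation}\label{2-1}
\na=\hat\om\,\p_\si+\ve^2D,\qquad
D=\frac n{2\tau}\,\p_\tau+\frac{\tilde\om}\rho\,\p_\theta,\qquad \rho=\tau^2+\ve^2\si.
\end{equation}
Since $\square=(\p_t+\p_r)(\p_t-\p_r)-r^{-1}\p_r-r^{-2}\p_\theta^2$, any function
$V(\si,\theta,\tau)$ satisfies
\begin{equation}\label{2-2}
P\Bigl(\frac{\ve^2V}\tau\Bigr)=-\frac{\ve^4}{\tau^2}\bigl(\cL V+O(\ve^2)\bigr),\qquad
\cL V=V_{\si\tau}-(dV+eV_\si)V_{\si\si}.
\end{equation}
Here $O(\ve^2)$ is $\ve^2$ times a smooth function of $\ve$, $\si$, $\theta$, $\tau>0$,
and the derivatives of $V$ up to order two. From now on, $V=\sqrt t\,u/\ve$, so that
$u=\ve^2V/\tau$. The functions \eqref{1-3} satisfy
\begin{equation}\label{2-3}
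\bar\mu_\tau=-F_1\bar\mu-F_2,\qquad \bar\phi_\tau+d\bar w+e\bar a=0,\qquad
\bar w_s=\bar a\bar\mu.
\end{equation}

\begin{lemma}\label{lem1}
\textup{(a)} \ $\bar\mu(s,\theta,\cdot)$ has a positive zero if and only if
$(s,\theta)\in\tilde B$. The zero is $G_0(s,\theta)$, one has $\bar\mu_\tau=-F_2<0$ there,
and $\bar\mu<0$ afterwards. Moreover, $\tau_0=\min_{\tilde B}G_0\in(0,\infty)$.

\textup{(b)} \ There are $R_0,L_0\ge1$ such that, for $0\le\tau\le\tau_0+1$, one has
$\bar\mu\ge1/2$ for $s\le-R_0$, and $\bar\phi\ge1-L_0$ for $s\ge-R_0$. The relation
$\bar V(\bar\phi,\theta,\tau)=\bar w$ defines a smooth function $\bar V$ for
$0\le\tau<\tau_0$, and also for $\si\le-L_0$, $0\le\tau\le\tau_0+1$. In the latter region,
$|\p_\si^j\p_{\theta,\tau}^\beta\bar V|\le C_{j\beta}|\si|^{-j}$.
\end{lemma}

\begin{proof}
(a) The first two sentences are read off from \eqref{1-3}. A quadratic form that
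vanishes on the light cone is a multiple of $(c_{ij})$, so $d\not\equiv0$. Thus the
trigonometric polynomials $d$ and $e$ have finitely many zeros. Choose $\theta$ with
$d(\theta)e(\theta)\ne0$ and $F_0(\cdot,\theta)\not\equiv0$. As $F_0\to0$ at $\pm\infty$, the set
$\{s\colon F_1>0\}$ is not empty. At both ends of one of its components $F_1$ tends to
zero, so $F_2=(e/d)\p_sF_1$ takes both signs in it. Hence $B\ne\emptyset$. On the open set
$\tilde B$ one has $\p_s^2F_0\ne0$, so $B$ is dense in $\tilde B$ and
$\tau_0=\inf_{\tilde B}G_0$. Finally, $\bar\mu=1$ for $\tau=0$ and for $s\ge M$, and
$\bar\mu\to1$ as $s\to-\infty$, uniformly for bounded $\tau$. So the infimum is attained
and positive.

(b) Write $f\in S^m$ if $|\p_s^j\p^\beta_{\theta,\tau}f|\le C_{j\beta}(1+|s|)^{m-j}$ for all
$j,\beta$. By (B), $\bar\mu-1\in S^{-3/2}$, and hence $\bar\phi-s,\ \bar w\in S^0$. This gives
$R_0$ and $L_0$. In the variables $(s,\theta,\tau)$, the derivative $\p_\si$ becomes
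$\bar\mu^{-1}\p_s$, which maps $S^m$ to $S^{m-1}$ on $s\le-R_0$. The derivative $\p_y$,
$y=\theta,\tau$, becomes $\p_y-\bar\phi_y\bar\mu^{-1}\p_s$, which preserves $S^m$.
\end{proof}

For smooth $v$ that vanish for $\si\ge M$, set
\[
E_N[v](t)=\sum_{|\al|\le N}\|\na Z^\al v(t,\cdot)\|_{L^2},\qquad
[v]_N=\sum_{|\al|\le N}\bigl(|\na Z^\al v|+\kappa^{-1}|Z^\al v|\bigr).
\]
On the support of $v$, $\kappa$ is comparable to $1+|\si|$ and at most $C(1+t)$. We have
\begin{equation}\label{2-4}
\|[v]_N\|_{L^2}\le CE_N[v],\qquad [v]_N\le C(1+t)^{-1/2}\kappa^{-1/2}E_{N+2}[v].
\end{equation}
The first bound is Hardy's inequality $\|f/\kappa\|_{L^2}\le2\|\p_rf\|_{L^2}$, obtained by
integrating $\p_r(rf^2/\kappa)$. The second follows from (C) and integration in $r$ from
$r=t+M$.

\begin{lemma}\label{lem2}
Let $N\ge5$ and $N'=\lfloor(N+1)/2\rfloor$. If $E_{N'+2}[v]\le1$ on $[t_0,t]$, then
\[
E_N[v](t)\le C_N\Bigl(E_N[v](t_0)+\sum_{|\al|\le N}\int_{t_0}^t\|Z^\al P(v)\|_{L^2}\Bigr)
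\exp\Bigl(C_N\int_{t_0}^t\|[v]_{N'}\|_{L^\infty}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $h_{ij}=g_{ij}(v,\na v)-c_{ij}$. The commutator $[\square,Z]$ is a constant multiple of
$\square$. So, for $|\al|\le N$, the function $(\square+\sum h_{ij}\p_{ij})Z^\al v$ is a linear
combination of terms $Z^\beta P(v)$ with $|\beta|\le N$ and terms
$Z^\beta h\,\na^2Z^\gamma v$ with $|\beta|+|\gamma|\le N$, $|\gamma|<N$. By \eqref{2-4},
$Z^\beta(v,\na v)$ is bounded for $|\beta|\le N'$. The chain rule and (C) then give
\begin{equation}\label{2-5}
|Z^\beta h|\,|\na^2Z^\gamma v|\le C\kappa[v]_{|\beta|}\cdot\kappa^{-1}[v]_{|\gamma|+1}
\le C[v]_{N'}[v]_N.
\end{equation}
Also $|\na h|\le C[v]_{N'}$. Now use \eqref{2-4}, the energy inequality, and Gronwall's
lemma.
\end{proof}

\begin{proposition}\label{prop1}
There is $\tau_1\in(0,\tau_0/2)$ such that $\tau_\ve>2\tau_1$ for small $\ve$ and, for
$\tau\le2\tau_1$:

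\textup{(a)} \ $E_N[u]\le C_N\ve$ for every $N$ and $\ve\le\ve_N$;

\textup{(b)} \ $c\ve\le(1+t)^{1/2}\|\na^2u(t,\cdot)\|_{L^\infty}\le C\ve$;

\textup{(c)} \ $V\to\bar V$ in $C^\infty$ on compact subsets of
$\R\times\mathbb S^1\times(0,2\tau_1]$ as $\ve\to0$.
\end{proposition}

\begin{proof}
(a) If $E_5[u]\le A\ve$ up to time $t$, then \eqref{2-4} and Lemma~\ref{lem2} give
$E_5[u]\le C\ve\exp(CA\tau)$. This is at most $A\ve/2$ if $A$ is large and $\tau_1$ is
small. Continuity and (A) give the case $N=5$ and $\tau_\ve>2\tau_1$. For $N\ge6$ one has
$N'+2\le N-1$, so Lemma~\ref{lem2} gives (a) by induction.

(b) By (a) and \eqref{2-5}, $\|Z^\al\square u\|_{L^2}\le C_\al\ve^2(1+t)^{-1/2}$. Hence
$E_N[u-\ve\ul]\le C_N\ve^2(1+t)^{1/2}$, and
\begin{equation}\label{2-6}
[u-\ve\ul]_N\le C_N\ve^2.
\end{equation}
Now $\|\na^2\ul(t,\cdot)\|_{L^\infty}\ge c(1+t)^{-1/2}$. For large $t$ this follows from
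(B). For bounded $t$ it holds because $\na^2\ul(t,\cdot)\equiv0$ would force the conserved
energy to vanish. As $\ve(1+t)^{1/2}\le2\tau_1+\ve$, the lower bound follows after
decreasing $\tau_1$. The upper bound follows from (a).

(c) The fields $\p_\si=\p_r$, $\p_\theta$, and $\frac12\tau\p_\tau=t\p_t+r\p_r-\si\p_r$ are
combinations of the $Z$ with coefficients smooth in $(\si,\theta)$. So (a) and \eqref{2-4}
bound all derivatives of $V$ on compact sets. Let $V_*$ be the limit of a subsequence. It
vanishes for $\si\ge M$ and satisfies $|V_*|+|\p_\si V_*|\le C\kappa^{1/2}$ for $\si\le M$.
By \eqref{2-2}, $\cL V_*=0$. By \eqref{2-6} and (B), $\p_\si^j(V_*-F_0)=O(\tau)$ locally
uniformly. Therefore the flow
\[
q_\tau=-(dV_*+e\,\p_\si V_*)(q,\theta,\tau),\qquad q|_{\tau=0}=s,
\]
exists on $[0,2\tau_1]$. The equation $\cL V_*=0$ says that $\p_\si V_*$ is constant along
it, hence equal to $\bar a$. Thus $q_{s\tau}=-F_1q_s-F_2$, and $q_s=\bar\mu$. Integration from
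$s=M$ gives $q=\bar\phi$ and $V_*=\bar V$.
\end{proof}

\section{Proof of the Geometric Regularity Theorem}

In this section $R\ge R_0$ is fixed, constants may depend on $R$, and $\p$ denotes
derivatives in $(s,\theta,\tau)$.

\subsection{A symmetric blowup system}
Write $g(p,q)=\sum g_{ij}p_iq_j$. Define symmetric matrices $A(\xi)=\sum_{i=0}^2\xi_iA_i$ by
the energy-momentum form
\[
q\cdot A(\xi)p=g(\xi,p)q_0+g(\xi,q)p_0-\xi_0\,g(p,q).
\]
Then $A(n)$ is positive definite, and
\begin{equation}\label{3-1}
\sum_iA_i\p_i\na u=P(u)\,n,\qquad A(\xi)\xi=g(\xi,\xi)\,n.
\end{equation}
Let $\Gamma$ be the matrix with columns $\hat\om,n,\tilde\om$. When $g_{ij}=c_{ij}$, the
definition gives
\begin{equation}\label{3-2}
\begin{gathered}
\Gamma^TA(\hat\om)\Gamma=-\Pi,\qquad\Pi=\operatorname{diag}(0,1,1),\\
\hat\om\cdot A(n)\hat\om=2,\qquad\hat\om\cdot A(\tilde\om)\hat\om=0,\qquad
\hat\om\cdot A(\tilde\om)\tilde\om=1.
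\end{gathered}
\end{equation}
By \eqref{2-1}, $\na u=\ve^2\Gamma U/\tau$, where
\[
U=(a,b_1,b_2)=\Bigl(V_\si,\ \frac{\ve^2}2\p_\tau\frac V\tau,\ \frac{\ve^2}\rho V_\theta\Bigr).
\]

Substitute $\si=\phi(s,\theta,\tau)$, with $\phi$ to be chosen. Put $\mu=\phi_s$ and
$w=V(\phi,\theta,\tau)$, keep the letter $U$ for $U(\phi,\theta,\tau)$, and let
$W=(\phi,w,U)$. Then \eqref{1-4} holds. With $D$ now acting at fixed $s$,
\begin{equation}\label{3-3}
\na=\frac\xi\mu\,\p_s+\ve^2D,\qquad\xi=\hat\om-\ve^2D\phi=\Gamma\ell,\qquad
\ell=\Bigl(1,-\frac{\ve^2\phi_\tau}{2\tau},-\frac{\ve^2\phi_\theta}\rho\Bigr).
\end{equation}
So $a=V_\si$ and \eqref{3-1} give
\[
K\equiv w_s-a\phi_s=0,\qquad \cS\equiv\cA U_s+\mu\cT=0,
\]
where
\begin{equation}\label{3-4}
\begin{aligned}
\cT&=\tau\,\Gamma^T\sum_iA_iD_i(\Gamma U/\tau)=B^\tau U_\tau+B^\theta U_\theta+B^0U,\\
\cA&=\ve^{-2}\Gamma^TA(\xi)\Gamma=-\ve^{-2}\Pi+B^\si-\phi_\tau B^\tau-\phi_\theta B^\theta.
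\end{aligned}
\end{equation}
Since $g_{ij}-c_{ij}$ contains a factor $\ve^2$, the matrices $B^\tau,B^\theta,B^\si,B^0$ are
smooth functions of $(\ve,\theta,\tau,W)$, also at $\ve=0$. The first three are symmetric,
and $B^\tau=\Gamma^TA(n)\Gamma/(2\tau)$ is positive definite. The only singular term,
$-\ve^{-2}\Pi U_s$, is linear with constant coefficients.

Define
\[
H=\ve^{-2}g(\xi,\xi),\qquad Q=\ell\cdot\cT.
\]
Up to $\ve=0$, $H$ is a smooth function of $(\ve,\theta,\tau,W,\p\phi)$, and $Q$ is a smooth
function of $(\ve,\theta,\tau,W,\p W)$. By \eqref{3-1}, the identities
\begin{equation}\label{3-5}
\cA\ell=H\,(-1,1,0),\qquad\ell\cdot\cS=\mu Q+H\,\p_s(b_1-a)
\end{equation}
hold for arbitrary functions $W$. At $\ve=0$ one has $\p H/\p\phi_\tau=1/\tau$. If also
$b=(b_1,b_2)\equiv0$, then \eqref{3-2} and $\p_\theta\hat\om=\tilde\om$ give
\begin{equation}\label{3-6}
H=\frac{\phi_\tau+dw+ea}\tau,\qquad
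Q=\p_\tau\frac a\tau+\frac a{\tau^2}=\frac{a_\tau}\tau.
\end{equation}

\subsection{The bootstrap assumption}
We choose $\phi$ so that $H=0$. For small $\ve$ and bounded arguments, this equation can be
solved for $\phi_\tau$. Inserting the given functions $V$ and $U$, we obtain for each $s$ a
Hamilton--Jacobi problem on the circle,
\begin{equation}\label{3-7}
\phi_\tau=\Lambda(\phi,\theta,\tau,\phi_\theta),\qquad
\phi|_{\tau=\tau_1}=\bar\phi|_{\tau=\tau_1},
\end{equation}
with $\Lambda$ smooth for $\tau<\tau_\ve$. By Proposition~\ref{prop1}\,(c),
$\Lambda\to-(d\bar V+e\bar V_\si)$ in $C^\infty$ on compact sets with $\tau\le2\tau_1$, and
$\bar\phi$ solves the limit problem by \eqref{2-3}. The method of characteristics thus yields
$\phi$ on $\Om_{2\tau_1}$, and
\begin{equation}\label{3-8}
W\to\bar W\quad\text{in }C^\infty(\Om_{2\tau_1}).
\end{equation}
By uniqueness, $\phi=M$ for $s=M$, so $w$ and $U$ vanish near $s=M$. Differentiating
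\eqref{3-7} in $s$ gives a linear homogeneous transport equation for $\mu$. Hence $\mu>0$ as
long as $\phi$ is smooth and $\tau<\tau_\ve$. By \eqref{3-5}, we then have
\begin{equation}\label{3-9}
H=0,\qquad K=0,\qquad\cS=0,\qquad Q=0.
\end{equation}

By Lemma~\ref{lem1}\,(a) and compactness, there is $\delta>0$ such that
$\bar\mu_\tau\le-2\delta$ at all points of $\Om_{\tau_0+1}$ where $|\bar\mu|\le2\delta$. Let
$\tau^*=\min(\tau_\ve,\tau_0+1)$. Call $\hat\tau\in[2\tau_1,\tau^*)$ \emph{admissible} if
\eqref{3-7} has a smooth solution on $\Om_{\hat\tau}$ and
\begin{equation}\label{3-10}
\|W-\bar W\|_{C^2(\Om_{\hat\tau})}\le\delta.
\end{equation}
In that case $\mu\le\delta$ implies $\mu_\tau\le-\delta$. Since $\mu$ is still positive at time
$\hat\tau$, we get $\mu\ge\delta\min(1,\hat\tau-\tau)$, and so
\begin{equation}\label{3-11}
\mu\ge c(\hat\tau-\tau)\quad\text{on }\Om_{\hat\tau}.
\end{equation}
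From now on $\hat\tau$ is admissible, and no constant depends on it.

\subsection{The linearized system}
For a smooth variation $\dot W=(\dot\phi,\dot w,\dot U)$, let $\dot H,\dot K,\dot\cS,\dot Q$ be
the derivatives of $H,K,\cS,Q$ at $W$ in the direction $\dot W$. The good unknowns are
\[
\psi=\dot\phi/\mu,\qquad Y=(Y_1,Y_2,Y_3)=\dot U-\psi U_s,\qquad X=(\psi,Y).
\]
Let $\Sigma_\tau=[-R,M]\times\mathbb S^1\times\{\tau\}$.

\begin{lemma}\label{lem3}
If $\dot w$ and $\dot U$ vanish at $s=M$, then, for $\tau\le\hat\tau$,
\[
\int_{\Om_\tau}|\dot W|^2+\int_{\Sigma_\tau}\mu|X|^2\le
C\int_{\Sigma_{\tau_1}}\mu|X|^2+C\int_{\Om_\tau}\bigl(|X|^2+\cE\bigr),
\]
where $\cE=\dot H^2+\dot K^2+\ve^2|\dot\cS|^2+\mu|X||\dot Q|$.
\end{lemma}

\begin{proof}
All coefficient bounds below come from \eqref{3-10}. Put
$z=\dot w-\psi w_s=\dot w-a\dot\phi$, so that $\dot W=\psi W_s+(0,z,Y)$. Then
$z_s=\dot K+\mu Y_1$, and $z=0$ at $s=M$. Hence
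\[
\int_{\Om_\tau}\bigl(z^2+|\dot W|^2\bigr)\le C\int_{\Om_\tau}\bigl(|X|^2+\dot K^2\bigr).
\]
Next, $\dot\phi=\mu\psi$ gives
\[
\mu\bigl(H_{\phi_\tau}\psi_\tau+H_{\phi_\theta}\psi_\theta\bigr)=\dot H+O(|X|+|z|),
\qquad H_{\phi_\tau}\ge c.
\]
Multiplying by $\psi$ and integrating over $\Om_\tau$ bounds $\int_{\Sigma_\tau}\mu\psi^2$ as
claimed.

The variation $\psi W_s$ only relabels $s$. It changes $\cS$ by $\p_s(\psi\cS)=0$, because
by \eqref{3-4} the terms with $\psi_\tau$ and $\psi_\theta$ cancel. Therefore
\[
\mu\bigl(B^\tau Y_\tau+B^\theta Y_\theta\bigr)+\cA Y_s=\dot\cS+O(|Y|+|z|).
\]
Multiply by $2\mathrm e^sY$. Since $\p_s\cA$ is bounded, we obtain
\begin{multline}\label{3-12}
\p_\tau(\mathrm e^s\mu B^\tau Y\cdot Y)+\p_\theta(\mathrm e^s\mu B^\theta Y\cdot Y)
+\p_s(\mathrm e^s\cA Y\cdot Y)\\
=\mathrm e^s\bigl(\cA Y\cdot Y+2\dot\cS\cdot Y\bigr)+O(|Y|^2+z^2).
\end{multline}
Write $Y=Y_1\ell+Y'$, so that $\Pi Y'=Y'$. By \eqref{3-4}, \eqref{3-5}, and \eqref{3-9},
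\[
\cA Y\cdot Y=\cA Y'\cdot Y'\le-\frac{|Y'|^2}{2\ve^2},\qquad
\ell\cdot\dot\cS=\mu\dot Q+\dot H\,\p_s(b_1-a).
\]
Consequently,
\[
\cA Y\cdot Y+2\dot\cS\cdot Y\le2\ve^2|\dot\cS|^2+2Y_1\,\ell\cdot\dot\cS\le C\bigl(|X|^2+\cE\bigr).
\]
Integrate \eqref{3-12} over $\Om_\tau$. The boundary term at $s=M$ vanishes, as $Y=0$ there.
The one at $s=-R$ is nonnegative, as $\cA\le0$. This bounds $\int_{\Sigma_\tau}\mu|Y|^2$.
\end{proof}

\subsection{Estimates of high order}

\begin{lemma}\label{lem4}
There is $\nu\ge1$ such that, for every $k\ge2$ and $\ve\le\ve_k$,
\[
\|W\|_{H^k(\Om_\tau)}^2\le C_k(\hat\tau-\tau)^{-\nu},\qquad2\tau_1\le\tau<\hat\tau.
\]
\end{lemma}

\begin{proof}
In this proof, constants without the subscript $k$ do not depend on $k$. Norms are taken
over $\Om_\tau$. The height of $\Om_\tau$ lies between $\tau_1$ and $\tau_0+1$, so (D) holds
with constants independent of $\tau$. We apply Lemma~\ref{lem3} to $\dot W=\p^\al W$,
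$|\al|=k$, and mark the corresponding quantities with $\al$. Let
\[
\cW=\sum_{|\al|=k}\int_{\Om_\tau}|\p^\al W|^2,\qquad
\cJ=\sum_{|\al|=k}\int_{\Om_\tau}|X_\al|^2,\qquad
\cI=\sum_{|\al|=k}\int_{\Om_\tau}\mu|X_\al|^2.
\]

If $f$ is smooth and $v$ is bounded in $C^1$, then
\[
\|\p^\al[f(\theta,\tau,v)]-f_v\,\p^\al v\|_{L^2}\le C_k(1+\|v\|_{H^{k-1}}).
\]
Indeed, the difference is a sum of bounded multiples of products of derivatives of $\p v$ of
total order at most $k-2$, so (D) applies. We use this for the four equations \eqref{3-9}.
The linear terms $w_s$ and $-\ve^{-2}\Pi U_s$ contribute nothing to the difference. So we may
take $v=(W,\p W)$ for $\cS$ and $Q$, and $v=(W,\p\phi)$ for $H$ and $K$. This gives
\begin{align*}
\|\dot\cS_\al\|_{L^2}^2+\|\dot Q_\al\|_{L^2}^2&\le C_k(1+\cW),\\
\|\dot H_\al\|_{L^2}^2+\|\dot K_\al\|_{L^2}^2&\le
C_k\Bigl(1+\|W\|_{H^{k-1}}^2+\sum_{|\beta|=k}\|\p^\beta\phi\|_{L^2}^2\Bigr).
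\end{align*}
The last sum is at most $C\cI$, because $\p^\beta\phi=\mu\psi_\beta$. By interpolation,
$\|W\|_{H^{k-1}}^2$ is at most an arbitrarily small multiple of $\cW$ plus a constant. Moreover,
\[
\sum_\al\int_{\Om_\tau}\mu|X_\al||\dot Q_\al|\le C_k\,\cI^{1/2}(1+\cW)^{1/2}.
\]
Hence, for every $\eta>0$ and for $\ve$ small in terms of $k$ and $\eta$,
\[
\sum_\al\int_{\Om_\tau}\cE_\al\le\eta\,\cW+C_{k,\eta}(1+\cI).
\]

Now sum the inequality of Lemma~\ref{lem3} over $\al$, and fix $\eta$ so small that the term
$\eta\cW$ is absorbed. The integrals over $\Sigma_{\tau_1}$ are bounded by \eqref{3-8}. With a
prime for $d/d\tau$, we get
\[
\cW+\cI'\le C\cJ+C_k(1+\cI)\equiv\cG.
\]
By \eqref{3-11}, $\cJ'\le C\cI'/(\hat\tau-\tau)$. Therefore
\[
\cG'\le\Bigl(\frac\nu{\hat\tau-\tau}+C_k\Bigr)\cG,
\]
with $\nu\ge1$ independent of $k$. By \eqref{3-8}, $\cG(2\tau_1)\le C_k$. Integration gives
$\cW\le\cG\le C_k(\hat\tau-\tau)^{-\nu}$.
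\end{proof}

Fix $k\ge11\nu$. By (D) and Lemma~\ref{lem4},
\[
\|W\|_{C^9(\Om_\tau)}\le C\|W\|_{H^{11}(\Om_\tau)}\le C\|W\|_{H^k(\Om_\tau)}^{11/k}
\le C(\hat\tau-\tau)^{-1/2}.
\]
The left side controls $\p_\tau\p^\beta W$ for $|\beta|\le8$, and the right side is integrable
in $\tau$. Together with \eqref{3-8}, this gives
\begin{equation}\label{3-13}
\|W\|_{C^8(\Om_{\hat\tau})}\le C.
\end{equation}

\subsection{Closing the bootstrap}
Let $\ve\to0$. All limits are uniform in the admissible time $\hat\tau$. By \eqref{3-13} and
$\cS=0$, we have $b_s=O(\ve^2)$ in $C^7$. Integration from $s=M$ gives $b=O(\ve^2)$ in $C^7$.
Then $Q=H=0$ and \eqref{3-6} show that $a_\tau\to0$ and $\phi_\tau+dw+ea\to0$ in $C^1$. With
\eqref{3-8}, the first limit gives $a\to\bar a$ in $C^1$. The $s$-derivative of the second,
together with $w_s=a\mu$, gives $\mu_\tau+F_1\mu+F_2\to0$. Thus $\mu\to\bar\mu$ uniformly by
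\eqref{2-3}. Integrating from $s=M$, we get $\phi\to\bar\phi$ and $w\to\bar w$ uniformly.
Interpolation with \eqref{3-13} yields
\begin{equation}\label{3-14}
\|W-\bar W\|_{C^7(\Om_{\hat\tau})}\to0.
\end{equation}
For small $\ve$ this improves \eqref{3-10}.

On a compact subinterval of $[\tau_1,\tau^*)$, the method of characteristics continues a smooth
solution of \eqref{3-7} for a time that depends on $\phi$ only through its $C^2$ norm. So the set
of admissible times is open and closed in $[2\tau_1,\tau^*)$. It contains $2\tau_1$ by
\eqref{3-8}. Hence every $\hat\tau\in[2\tau_1,\tau^*)$ is admissible.

Since $\mu>0$, while $\bar\mu$ takes negative values on $\Sigma_\tau$ for every $\tau>\tau_0$,
\eqref{3-14} forces $\tau^*\le\tau_0+o(1)$. In particular, $\tau^*=\tau_\ve$. By \eqref{3-13},
$W$ extends to a $C^7$ function on $\Om_{\tau_\ve}$. Letting $\hat\tau\to\tau_\ve$ in
\eqref{3-11} and \eqref{3-14} completes the proof of Theorem~\ref{thm2}. \qed

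\section{Proof of the Main Theorem}

\textit{Step 1\/}: The solution stays regular inside the cone.

\smallskip
Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$. For
$L\ge L_0$ and $t_1\equiv\tau_1^2/\ve^2\le t<T_\ve$, put $v=\chi(\si/L)u$. In this step, $\ve$ is
small depending on $L$, but the constants do not depend on $L$.

Apply Theorem~\ref{thm2} with $R$ so large that $\bar\phi\le-2L-1$ at $s=-R$ for
$\tau\le\tau_0+1$. Then the image of $\Om_{\tau_\ve}$ covers $-2L-\frac12\le\si\le M$. By
Lemma~\ref{lem1}\,(b), the zone $-2L\le\si\le-L$ comes from points with $s\le-R_0$, where
$\bar\mu\ge1/2$. Hence $V-\bar V\to0$ in $C^7$ in this zone. By \eqref{2-1}, each $Z$ tends there,
in $C^\infty$, to a combination of $\p_\si,\si\p_\si,\p_\theta,\tau\p_\tau$ with coefficients that
depend only on $\theta$.

The function $P(v)$ is supported in the zone. By Lemma~\ref{lem1}\,(b), $\cL(\chi(\si/L)\bar V)$
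and its derivatives along these four fields are $O(1/L)$. So \eqref{2-2} gives
$|Z^\al P(v)|\le C\ve^4/L$ for $|\al|\le5$. At each time the zone has area at most $CL\ve^{-2}$,
and $T_\ve\le C\ve^{-2}$. Thus
\[
\sum_{|\al|\le5}\int_{t_1}^{T_\ve}\|Z^\al P(v)\|_{L^2}\,dt\le C\ve.
\]
Also, $Z^\al\chi(\si/L)$ is bounded for $|\al|\le6$. Hence $[v]_5\le C[u]_5$ by (C), and
$E_5[v](t_1)\le C\ve$ by Proposition~\ref{prop1}\,(a).

On the support of $v$ one has $\kappa\ge L$. So, as long as $E_5[v]\le1$, Lemma~\ref{lem2} and
\eqref{2-4} give
\[
E_5[v](t)\le A\ve\exp\Bigl(CL^{-1/2}\ve^{-1}\sup_{[t_1,t]}E_5[v]\Bigr),
\]
with $A$ and $C$ independent of $L$. Fix $L$ so large that $\exp(3ACL^{-1/2})\le2$. This also
fixes $R$. By continuity, $E_5[v]\le2A\ve$ on $[t_1,T_\ve)$. Then \eqref{2-4} yields
\begin{equation}\label{4-1}
|u|\le C\ve,\qquad|\na^\beta u|\le C\ve^2\quad(1\le|\beta|\le4)
\end{equation}
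for $\si\le-2L$ and $t_1\le t<T_\ve$.

\medskip
\textit{Step 2\/}: The lifespan and assertion (i).

\smallskip
On the image of $\Om_{\tau_\ve}$, for $\tau<\tau_\ve$, \eqref{1-4} and \eqref{3-3} give
\begin{equation}\label{4-2}
|u|+|\na u|\le C\ve^2,\qquad|\na^2u|\le\frac{C\ve^2}\mu,\qquad
\p_r^2u=\frac{\ve^2a_s}{\tau\mu}.
\end{equation}
Together with \eqref{4-1} and Proposition~\ref{prop1}\,(a), this proves (i). If $\mu$ had no zero
on $\Sigma_{\tau_\ve}$, then $\na^2u$ would be bounded too, contrary to (A). So
$\mu(s_\ve,\theta_\ve,\tau_\ve)=0$ for some $(s_\ve,\theta_\ve)$. Every limit point of
$(s_\ve,\theta_\ve,\tau_\ve)$ is a zero of $\bar\mu$ with $\tau\le\tau_0$. By Lemma~\ref{lem1}\,(a),
it has $\tau=\tau_0$ and $F_2>0$. Hence $\tau_\ve\to\tau_0$, and
$|\p_s\bar a(s_\ve,\theta_\ve)|\ge c$.

\medskip
\textit{Step 3\/}: Assertion (ii).

\smallskip
By Theorem~\ref{thm2}, $\mu\ge c(\tau_\ve-\tau)$ everywhere. On the line
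$(s,\theta)=(s_\ve,\theta_\ve)$, Step~2 gives $\mu\le C(\tau_\ve-\tau)$ and $|a_s|\ge c$. So
\eqref{4-1} and \eqref{4-2} show that, for $\tau\ge\tau_1$,
\[
\frac{c\ve}{\tau_\ve-\tau}\le(1+t)^{1/2}\|\na^2u(t,\cdot)\|_{L^\infty}
\le\frac{C\ve}{\tau_\ve-\tau}.
\]
For $\tau\le\tau_1$ this is Proposition~\ref{prop1}\,(b). Since
$\tau_\ve-\tau=\ve(T_\ve-t)/(\sqrt{T_\ve}+\sqrt t)$, we obtain \eqref{1-2}.

\medskip
\textit{Step 4\/}: Assertion (iii).

\smallskip
Under (ND), $(\si_0,\theta_0)$ is the only zero of $\bar\mu(\cdot,\cdot,\tau_0)\ge0$.
Differentiating $\bar\mu(s,\theta,G_0(s,\theta))=0$ twice shows that the Hessian at this zero is
$F_2\na^2_{s,\theta}G_0$, which is positive definite. Now
$\mu(\cdot,\cdot,\tau_\ve)\to\bar\mu(\cdot,\cdot,\tau_0)$ in $C^2$. So, for small $\ve$, the
nonnegative function $\mu(\cdot,\cdot,\tau_\ve)$ is strictly convex in a fixed disc around
$(\si_0,\theta_0)$ and positive outside it. Hence $(s_\ve,\theta_\ve,\tau_\ve)$ is the only zero of
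$\mu$ in $\Om_{\tau_\ve}$. Let $M_\ve$ be the corresponding point $(t,x)$.

It follows that $\phi$ is strictly increasing in $s$. The map $(s,\theta,\tau)\mapsto(t,x)$ is
therefore a homeomorphism of the compact set $\Om_{\tau_\ve}$ onto its image, and its inverse is
$C^7$ away from $M_\ve$. By \eqref{1-4}, on this image $u$ and $\na u$ extend continuously to
$t=T_\ve$, and $\na^2u$ does so away from $M_\ve$. For $\si\le-2L$, $u$ extends in $C^2$ by
\eqref{4-1}, and near $\{\si\ge M\}$ it vanishes. This proves (iii) and completes the proof of
Theorem~\ref{thm1}. \qed

\end{document}
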